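\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\ts}{\widetilde{\sigma}}

\title[Multiplicativity from a single test function]{Multiplicativity of $\gamma$-Factors from a Single Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Shahidi and Sokurski: the $\gamma$-factors of the Braverman--Kazhdan--Ng\^o program are unchanged by parabolic induction, provided the Fourier transforms commute with the $\rho$-Harish-Chandra transform. We test the functional equation on the characteristic function of one compact open subgroup and identify the resulting operator by evaluating induced vectors at the identity. No Schwartz space is needed, and the commutation is used only for functions supported in a maximal compact subgroup.
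\end{abstract}

\maketitle

\section*{Introduction}

The computation of local $\gamma$-factors is reduced to the supercuspidal case by multiplicativity, that is, by the identity
\[
\gamma(s,\pi,\rho)=\gamma(s,\sigma,\rho_L)
\]
for the irreducible constituents $\pi$ of $\Pi=\Ind_P^G\sigma$. Here $P=NL$ is a parabolic subgroup of a $p$-adic reductive group $G$, $\rho$ is a representation of $\hat G$, and $\rho_L$ is its restriction to $\hat L$. In the program of Braverman--Kazhdan \cite{BK} and Ng\^o \cite{Ngo}, the two sides are defined by Fourier transforms $J^\rho$ and $J^{\rho_L}$. Shahidi and Sokurski \cite[Theorem 5.4]{SS} proved the identity under two assumptions. The first is that the $\rho$-Harish-Chandra transform intertwines $J^\rho$ and $J^{\rho_L}$. The second is that the kernel of $J^\rho$ is invariant under conjugation by a maximal compact subgroup $K$ with $G=PK$. The purpose of this paper is to give a simpler proof of their theorem.

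Their argument extends that of Godement and Jacquet \cite[Theorem 3.4]{GJ}. Both sides of the functional equation, for an arbitrary Schwartz function, are unfolded to integrals over $K\times L\times K$. The variables in $K\times K$ are then separated, once in the Schwartz function and once in the matrix coefficient, and the resulting double sums of zeta integrals on $L$ are compared. For this they introduce a Schwartz space of uniformly bi-$K$-finite functions and extend the $\rho$-Harish-Chandra transform to it.

We use instead one test function, the characteristic function $\one_U$ of a small open normal subgroup of $K$. One side of the functional equation is then a volume, and $\gamma(s,\pi,\rho)$ is, up to this volume, an eigenvalue of a single operator $A$ on $\Pi^U$. Since $A$ commutes with $K$ and $G=PK$, it is determined by the values $(Au)(1)$. These are given by one integral, which the functional equation on $L$ evaluates. Thus $A$ is a scalar, and all constituents are treated at once. There are no variables to separate, no Schwartz space to construct, and no zeta integral to continue analytically.

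The ideas used here have precedents. Over finite fields, testing on the delta function at $1$ gives Kondo's Gauss sums \cite{Ko}; see \cite[\S2]{KMS}, whose proof of multiplicativity in \S4 follows \cite{GJ}. Smoothing the $p$-adic kernel by congruence subgroups is also a known device, used for example in \cite[\S3]{JL}. Evaluation at the identity is Frobenius reciprocity, and its use for finding how a central element acts on an induced representation is familiar from the theory of the Bernstein center \cite{Be}. The framework and the hypotheses are those of \cite{SS}, and our identity \eqref{kernel}, which we prove directly, is a special case of their Lemma 5.5. The recent spectral constructions of $J^\rho$ and of its Schwartz space \cite{Getz,HY} go in the other direction, taking $\gamma$-factors from the local Langlands correspondence as input.

Section 1 shows what the test function gives for $GL_n$, and Section 2 fixes the general setting. Multiplicativity is stated and proved in Section 3. The interchanges of integrals made there are also made, tacitly, in \cite{SS}. We justify them in Section 4.

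\section{The case of $GL_n$}

Let $F$ be a $p$-adic field with ring of integers $\mathcal O$, uniformizer $\varpi$, and residue field of order $q$. Let $\psi$ be an additive character of conductor $\mathcal O$, let $d^+y$ be the self-dual measure on $M_n(F)$, and put $dg=|\det g|^{-n}d^+g$. If $U=1+\varpi^mM_n(\mathcal O)$ with $m\ge1$, the Fourier transform of $\one_U$ equals $\vol(U)\psi(\tr x)$ on $\varpi^{-m}M_n(\mathcal O)$ and vanishes elsewhere.

Let $f$ be a right $U$-invariant matrix coefficient of an irreducible admissible representation $\pi$ of $GL_n(F)$. For $\re s\ll0$, the functional equation of \cite{GJ} for $\one_U$ reads
\[
\int_{GL_n(F)\cap\varpi^{-m}M_n(\mathcal O)}\psi(\tr g)\,f(g^{-1})\,|\det g|^{\frac{n+1}2-s}\,dg=\gamma(s,\pi)f(1).
\]
So a single Gauss integral determines the $\gamma$-factor. We shall compute its analogue for a general group when $f$ comes from an induced representation.

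\section{The general case; Fourier transforms and $\gamma$-factors}

We recall the setting of \cite[\S5]{SS}, writing algebraic groups and their groups of $F$-points with the same letter. Let $G$ be a split connected reductive group over $F$ and $\rho$ a finite dimensional representation of $\hat G$. Let $\nu$ be a rational character of $G$ with $\rho(\nu^\vee(z))=z\cdot\mathrm{Id}$. Let $P=NL$ be a parabolic subgroup with modulus character $\delta_P$, and let $K$ be a maximal compact subgroup with $G=PK$.

The shifts in the zeta integrals are given by positive characters $\delta_{G,\rho}$ of $G$ and $\delta_{L,\rho_L}$ of $L$, whose values will play no role. Put
\[
\chi_s=|\nu|^s\delta_{G,\rho}^{1/2},\qquad Z(\Phi,f,s)=\int_G\Phi(g)f(g)\chi_s(g)\,dg.
\]
The character $\chi_s$ is trivial on compact subgroups, and hence on $N$. Define $Z_L$ in the same way on $L$, using $|\nu|^s\delta_{L,\rho_L}^{1/2}$.

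The Fourier transform $J^\rho:C_c^\infty(G)\to C^\infty(G)$ is given by a kernel, possibly a generalized function, which is also denoted by $J^\rho$:
\begin{equation}\label{FT}
(J^\rho\Phi)(x)=\int_GJ^\rho(xy)\Phi(y)\,d^+y.
\end{equation}
Here $d^+y$ is a Haar measure, possibly multiplied by a positive character as in Section 1. In either case it is bi-$K$-invariant.

For an irreducible admissible representation $\pi$ of $G$, the factor $\gamma(s,\pi,\rho)$ is the rational function of $q^{-s}$ defined by the functional equation
\begin{equation}\label{FE}
Z(J^\rho\Phi,\check f,1-s)=\gamma(s,\pi,\rho)\,Z(\Phi,f,s),
\end{equation}
where $f$ is a matrix coefficient of $\pi$ and $\check f(g)=f(g^{-1})$. We need it only for $\Phi\in C_c^\infty(G)$. The integral on the right then converges for all $s$, and \eqref{FE} means that for $\re s\ll0$ the integral on the left converges absolutely and has the stated value. The factors $\gamma(s,\sigma,\rho_L)$ are defined likewise by $J^{\rho_L}$ and $Z_L$. As in \cite{SS}, the two transforms and their functional equations are taken as given.

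\section{Multiplicativity}

\subsection{Parabolic induction}
We use two standard facts. First, for suitably normalized Haar measures,
\begin{equation}\label{Iw}
\int_G\phi(g)\,dg=\int_K\int_L\int_N\phi(knl)\,dn\,dl\,dk\qquad(\phi\in L^1(G)).
\end{equation}
Second, let $\sigma$ be an admissible representation of $L$. Then $\Pi=\Ind_P^G\sigma$ acts by right translation on the smooth functions $v$ satisfying $v(nlg)=\delta_P^{1/2}(l)\sigma(l)v(g)$. Its contragredient is $\Ind_P^G\ts$, the pairing being integration over $K$ (\cite[Proposition 2.3]{BZ}, \cite[\S3.1]{Ca}). Hence its matrix coefficients are the functions
\begin{equation}\label{coef}
f(g)=\int_K\langle v(hg),\tv(h)\rangle\,dh,\qquad v\in\Pi,\quad \tv\in\Ind_P^G\ts.
\end{equation}
These include the matrix coefficients of every subquotient: lift the vector, extend the linear form to $\Pi$, and average the extension over a small compact open subgroup.

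\subsection{The $\rho$-Harish-Chandra transform}
Following \cite{SS}, put
\[
\Phi_P^\rho(l)=\Bigl(\frac{\delta_{G,\rho}(l)}{\delta_{L,\rho_L}(l)}\Bigr)^{1/2}\delta_P^{-1/2}(l)\int_N\Phi(nl)\,dn.
\]
This takes $C_c^\infty(G)$ into $C_c^\infty(L)$. By definition, for a function $c$ on $L$,
\begin{equation}\label{ZL}
Z_L(\Phi_P^\rho,c,s)=\int_L\int_N\Phi(nl)\,\delta_P^{-1/2}(l)\,c(l)\,\chi_s(l)\,dn\,dl.
\end{equation}

\begin{theorem}\label{main}
Suppose that $J^\rho(k^{-1}xk)=J^\rho(x)$ for $k\in K$, and that
\begin{equation}\label{comm}
(J^\rho\Phi)_P^\rho=J^{\rho_L}(\Phi_P^\rho)
\end{equation}
for every $\Phi\in C_c^\infty(G)$ supported in $K$. Then, for every irreducible admissible representation $\sigma$ of $L$ and every irreducible subquotient $\pi$ of $\Pi=\Ind_P^G\sigma$,
\[
\gamma(s,\pi,\rho)=\gamma(s,\sigma,\rho_L).
\]
\end{theorem}

This contains \cite[Theorem 5.4]{SS}, where \eqref{comm} is assumed on a Schwartz space containing $C_c^\infty(G)$, and where $\gamma(s,\Pi,\rho)$ denotes the common value of the $\gamma(s,\pi,\rho)$.

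\begin{proof}
Choose a matrix coefficient $f$ of $\pi$ with $f(1)=1$ and write it in the form \eqref{coef}. Let $U$ be an open normal subgroup of $K$ fixing $v$, and put $j=(J^\rho\one_U)\chi_{1-s}$. For $\re s\ll0$, equation \eqref{FE} with $\Phi=\one_U$ reads
\begin{equation}\label{test}
\int_Gj(g)f(g^{-1})\,dg=\gamma(s,\pi,\rho)\vol(U).
\end{equation}
We compute the left side in a second way.

For $k\in K$ we have $J^\rho(kxy)=J^\rho(xyk)$ and $Uk=kU$. Translating $y$ in \eqref{FT} therefore gives
\begin{equation}\label{kernel}
(J^\rho\one_U)(kx)=(J^\rho\one_{kU})(x)=(J^\rho\one_U)(xk).
\end{equation}
In particular $j$ is invariant under conjugation by $K$.

We claim that for $u\in\Pi^U$, $\tw\in\ts$ and $\re s\ll0$,
\begin{equation}\label{key}
\int_Gj(g)\,\langle u(g^{-1}),\tw\rangle\,dg=\gamma(s,\sigma,\rho_L)\vol(U)\,\langle u(1),\tw\rangle.
\end{equation}
The integral converges absolutely (Lemma \ref{conv}). Write $g=knl$ and put $c_k(l)=\langle\sigma(l)u(k^{-1}),\tw\rangle$, so that $\langle u(g^{-1}),\tw\rangle=\delta_P^{-1/2}(l)\check c_k(l)$. The matrix coefficient $c_k$ depends only on the class of $k$ in the finite group $K/U$. By \eqref{Iw}, \eqref{kernel} and \eqref{ZL}, the integral in \eqref{key} is the left side of
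\[
\int_KZ_L\bigl((J^\rho\one_{kU})_P^\rho,\check c_k,1-s\bigr)\,dk
=\gamma(s,\sigma,\rho_L)\int_KZ_L\bigl((\one_{kU})_P^\rho,c_k,s\bigr)\,dk,
\]
and this equality holds by \eqref{comm} and the functional equation for $\sigma$. When the last zeta integral is written as in \eqref{ZL}, only the points $nl\in kU$ contribute. They lie in the compact group $P\cap K$ and satisfy $nlk^{-1}\in U$. At such points $\delta_P(l)=\chi_s(l)=1$ and
\[
c_k(l)=\langle u(nlk^{-1}),\tw\rangle=\langle u(1),\tw\rangle.
\]
The integrand is thus constant on the set $\{(k,l,n):k^{-1}nl\in U\}$, whose measure is $\vol(U)$ by \eqref{Iw} and the substitution $k\mapsto k^{-1}$. This proves \eqref{key}.

Now let $h\in K$ and take $u=\Pi(h)v$, $\tw=\tv(h)$. Only finitely many pairs $(u,\tw)$ arise, so one half-plane serves for all $h$. Replacing $g$ by $hgh^{-1}$ in \eqref{key}, we get
\[
\int_Gj(g)\,\langle v(hg^{-1}),\tv(h)\rangle\,dg=\gamma(s,\sigma,\rho_L)\vol(U)\,\langle v(h),\tv(h)\rangle.
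\]
Integration over $h$ shows that the left side of \eqref{test} is $\gamma(s,\sigma,\rho_L)\vol(U)$. The two $\gamma$-factors therefore agree on a half-plane, and hence are equal.
\end{proof}

\begin{remark}
For $k\notin PU$ we have $(\one_{kU})_P^\rho=0$. So part of the hypothesis \eqref{comm} is that $\int_N(J^\rho\one_U)(ng)\,dn$ vanishes for $g\notin PU$. This is a $p$-adic counterpart of the vanishing conjectured over finite fields in \cite[\S9]{BK} and proved for $GL_n$ in \cite{CN}.
\end{remark}

\section{Convergence}

It remains to check that our use of Fubini's theorem requires nothing beyond the convergence of the zeta integrals in \eqref{FE}. The estimate is the usual majorization by spherical functions. We use Jacquet's theorem that every irreducible admissible representation embeds in one parabolically induced from an irreducible supercuspidal representation \cite[Theorem 2.5]{BZ}. We also use that an irreducible supercuspidal representation is the twist of a unitary one by a positive character \cite[\S5.2]{Ca}.

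\begin{lemma}\label{conv}
The integral in \eqref{key} converges absolutely for $\re s\ll0$.
\end{lemma}

\begin{proof}
By \eqref{kernel}, $j$ is right $U$-invariant. We may therefore replace $|\langle u(g^{-1}),\tw\rangle|$ by $\vol(U)^{-1}m(g^{-1})$, where
\[
m(g)=\int_U|\langle u(yg),\tw\rangle|\,dy.
\]
Since the left side of \eqref{FE} converges absolutely, it suffices to bound $m$ by a matrix coefficient of an irreducible admissible representation of $G$.

Embed $\sigma$ in $\Ind_R^L\tau$, with $R$ parabolic in $L$ and $\tau$ irreducible supercuspidal. Give $\tau$ the norm of its unitary twist. Regarding $u(g)$ as a function on $L$, put $b(g)=\|u(g)(1)\|$. Then $b$ transforms on the left by a positive character $\xi$ of the parabolic subgroup $Q=RN$. Choose maximal compact subgroups $K_0$ and $K_L$ with $G=QK_0$ and $L=RK_L$. Define $b_0(xk)=\xi(x)$ for $x\in Q$ and $k\in K_0$. Then $b\le Cb_0$, where $C$ is the maximum of $b$ on $K_0$.

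The form $\tw$ extends to a smooth linear form on $\Ind_R^L\tau$. It is thus given by integration over $K_L$ against a function with finitely many values in $\widetilde\tau$, each of which is a bounded form on $\tau$. As $\|u(g)(l)\|=b(lg)$ for $l\in K_L$, we obtain
\[
m(g)\le C'\int_{K_L}\int_Ub_0(lyg)\,dy\,dl\le C''\sum_{i=1}^r\int_{K_0}b_0(kx_ig)\,dk,
\]
where the cosets $K_0x_1,\dots,K_0x_r$ cover the compact set $K_LU$.

Let $V$ be the subrepresentation of $\Ind_Q^G(\xi\delta_Q^{-1/2})$ generated by $b_0$, and let $V'$ be a maximal proper subrepresentation of $V$. Since $V^{K_0}=\mathbb Cb_0$, the space $V'$ has no nonzero $K_0$-fixed vector. Integration over $K_0$ therefore annihilates $V'$, and the last sum is a matrix coefficient of the irreducible admissible representation $V/V'$.
\end{proof}

\end{document}
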